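\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\def\R{\mathbb R} \def\S{\mathbb S} \def\P{\mathbb P} \def\E{\mathbb E}
\def\M{\mathcal M} \def\G{\mathcal G} \def\LL{\mathcal L} \def\I{\mathcal I}
\def\EE{\mathcal E} \def\CC{\mathcal C} \def\AA{\mathcal A} \def\TT{\mathcal T}
\def\DD{\mathcal D} \def\RR{\mathcal R} \def\Dv{\Delta_{\rm v}}
\def\s{\sigma} \def\ii{\infty} \def\p{\partial} \def\Om{\Omega} \def\Si{\Sigma}
\newcommand{\step}[2]{\par\medskip #1\ {\it #2}\par\smallskip}
\newcommand{\pf}[1]{\par\medskip\noindent\underline{#1}\quad}

\begin{document}
\title{\bf Relativistic Diffusions, Null Infinity\\ and Kerr--Newman Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic behavior and all the bounded harmonic functions of the relativistic diffusion outside any Kerr--Newman black hole, extremal ones included. A flat model comes first. It is used to show that, on any Lorentz manifold with a smooth null infinity, the limit point is the only asymptotic information carried by the paths which end there. Black holes are treated next, and in the Schwarzschild case the description is carried down to the singularity.
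\end{abstract}

\section{Introduction}

The Lorentz invariant diffusion of Dudley [D] was extended to all Lorentz manifolds by Franchi and Le Jan. In the Schwarzschild space they proved that it either falls into the hole or goes to infinity in a random direction, and that both alternatives have positive probability ([F-LJ1], Theorem 2). In [F-LJ2] they left open the determination of the Poisson boundary, that is, of the bounded harmonic functions, and suggested that in general it should consist of classes of light rays.

This boundary has since been found for the Minkowski space ([B1], [B-R]), and for the de Sitter, anti-de Sitter and many Robertson--Walker spaces ([A], [A-T2]). All of these are conformally flat and have large isometry groups. To our knowledge it was not known for any black hole, and the above alternative was not known for a rotating or charged hole.

Section \ref{sec.def} recalls the process. Section \ref{sec.flat} proves a Liouville property for a flat model.

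In Section \ref{sec.scri} we consider any Lorentz manifold with a smooth future null infinity $\I$, in any dimension $d+1\ge3$, with no symmetry and no field equation. We prove that the part of the Poisson boundary lying over $\I$ is $\I$ itself, with its Lebesgue measure class (Theorem \ref{the.scri}). This confirms the suggestion of [F-LJ2] at null infinity. The proof adapts the d\'evissage method of Angst and Tardif [A-T1]. After a change of measure, the flow of an ordinary differential equation replaces the group action which that method requires.

Section \ref{sec.KN} deals with the Kerr--Newman holes, in the whole range $a^2+Q^2\le m^2$. We show that the diffusion crosses the horizon or converges to a point of $\I$, and that these exit data form the entire Poisson boundary (Theorem \ref{the.KN}). Trapping is excluded by a volume estimate, which is not affected by the ergoregion or by a degenerate horizon.

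Section \ref{sec.sing} adds the interior of the Schwarzschild hole (Theorem \ref{the.sing}). At the singularity, a light ray turns out to be insufficient: its affine scale must be kept as well.

We do not treat the interior of a rotating or charged hole, the white hole region, or the continuation through the singularity constructed in [F-LJ2].

\section{The relativistic diffusion}\label{sec.def}

Let $(\M,g)$ be an oriented and time-oriented Lorentz manifold of dimension $d+1\ge 3$ and signature $(+,-,\dots,-)$. Let $T^1\M$ be the bundle of future unit vectors and $\Lambda$ its Liouville measure. Fix $\s>0$. The relativistic diffusion $X_s=(\xi_s,p_s)$, $0\le s<\zeta$, where $p=\dot\xi$, has generator
$$\G=\LL_0+\tfrac{\s^2}2\Dv .$$
Here $\LL_0$ generates the geodesic flow and $\Dv$ is the Laplacian of the fibers, which are hyperbolic spaces. By [F-LJ1], $X$ is the projection of the solution of
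$$(*)\qquad du_s=H_0(u_s)\,ds+\s\sum_{j=1}^dV_j(u_s)\circ dw^j_s$$
on the bundle of orthonormal frames, $H_0$ being the first horizontal field and $V_j$ the boost fields.

Let $\Gamma(f,f')$ be the scalar product of the vertical gradients, and $\Gamma(f)=\Gamma(f,f)$. If $z=g(Z,p)$ and $z'=g(Z',p)$ for vector fields $Z,Z'$ on $\M$, then
\begin{equation}\label{lin}
\Dv z=d\cdot z,\qquad \Gamma(z,z')=zz'-g(Z,Z').
\end{equation}
The local martingale $f(X_s)-\int_0^s\G f$ has bracket $\s^2\int_0^s\Gamma(f)$. So it converges when $\int_0^\zeta\Gamma(f)<\ii$, and it is $o(s)$ when $\zeta=\ii$ and $\Gamma(f)$ is bounded along the path. We use this without further mention.

A Borel function $F$ of the path is {\it invariant} if it is unchanged by the time shift by $s$, for every $s<\zeta$. We need three classical facts.

\smallskip
(A) {\it Hypoellipticity} [H]. The fields $V_j$, with the brackets of $V_j$ and $H_0$, span the tangent space of the frame bundle. Hence, for $s>0$, the law of $X_s$ on $\{s<\zeta\}$ is absolutely continuous with respect to $\Lambda$, and solutions of $\G h=0$ are smooth. Bounded harmonic functions $h$ correspond to bounded invariant variables $F$, through $h(z)=\E_z[F]$ and $F=\lim_{s\uparrow\zeta}h(X_s)$ almost surely.

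\smallskip
(B) {\it Support} ([I-W], Theorem VI.8.1; see also [B2]). Given a smooth future timelike arc, parametrized by proper time and with initial velocity $z$, the process $X$ follows its lift within any given distance with positive $\P_z$-probability.

\smallskip
(C) {\it Reversal} ([K], Chapter 4). For a Stratonovich equation with smooth coefficients, the solution map at a fixed time is almost surely a diffeomorphism between open sets. The reversed path solves the equation with opposite drift, driven by the reversed noise. The fields of $(*)$ are divergence free, so its flow preserves volume. Consequently $X$, killed on leaving an open set, is in duality with respect to $\Lambda$ with the diffusion generated by $\G^*=-\LL_0+\frac{\s^2}2\Dv$, killed on leaving the same set.

\section{A model diffusion in Minkowski space}\label{sec.flat}

In Minkowski space, set $\rho=\xi^0+\xi^1$, $\lambda=p^0+p^1$ and $x=\rho\,p^\perp/\lambda-\xi^\perp$, where $\perp$ denotes the last $d-1$ components. Then $\eta=(\rho,\lambda,x)$ solves
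\begin{equation}\label{model}
d\rho_s=\lambda_s\,ds,\qquad d\lambda_s=\s\lambda_s\,dW_s+\tfrac{d\s^2}2\lambda_s\,ds,\qquad dx_s=\s\,\frac{\rho_s}{\lambda_s}\,dB_s,
\end{equation}
where $W$ and $B$ are independent Brownian motions in $\R$ and $\R^{d-1}$. We call {\it model diffusion} the solution of (\ref{model}) on $]0,\ii[^2\times\R^{d-1}$. Set $\kappa=(d-1)\s^2/2$.

\begin{lem}\label{lem.model}
1) Almost surely $\lambda_s=e^{\kappa s+o(s)}$, $\rho_s=e^{\kappa s+o(s)}$ and $|x_s|\le e^{o(s)}$.

2) Every bounded invariant variable of $\eta$ is almost surely equal to a constant, which does not depend on the starting point.
\end{lem}

\pf{Proof} We have $\lambda_s=\lambda_0e^{\kappa s+\s W_s}$, which gives the first two estimates. Set $\nu=\lambda/\rho=e^{o(s)}$. Given $W$, the process $x$ is a Brownian motion run with the clock $\s^2\int_0^s\nu^{-2}\le e^{o(s)}$, which gives the third. This clock tends to infinity. Indeed $s^3\le(\int_0^s\nu)^2\int_0^s\nu^{-2}$ by H\"older's inequality, and $\int_0^s\nu=\log(\rho_s/\rho_0)\sim\kappa s$.

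Let $F$ be bounded and invariant, and $h=\E_\cdot[F]$. If $S_R$ is the time at which $\rho=R$, then $h(\eta_0)=\E[h(\eta_{S_R})]$. Given $W$, the variable $x_{S_R}$ is Gaussian with mean $x_0$, and its variance tends to infinity with $R$. Hence $h$ does not depend on $x$.

Now take $\rho$ as time. Then $d\lambda=\s\sqrt\lambda\,d\beta_\rho+\frac{d\s^2}2d\rho$ for a Brownian motion $\beta$ (this is Lamperti's relation). So $\lambda_{S_R}$ is the squared norm of a Gaussian vector of $\R^{2d}$, with mean $(\sqrt{\lambda_0},0,\dots,0)$ and covariance $\frac{\s^2}4(R-\rho_0)\,{\rm Id}$. For two starting points, the total variation distance between these Gaussian laws tends to $0$ as $R\to\ii$. Therefore $h$ is constant, and so is $F=\lim h(\eta_s)$. $\diamond$

\section{Extension to asymptotically flat spaces}\label{sec.scri}

Following Penrose [P], we say that $\I$ is a {\it future null infinity} of $\M$ if $\M$ is the interior of a manifold $\hat\M$ with boundary $\I$, carrying a smooth function $\Om$ such that:
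\begin{itemize}
\item $\Om>0$ on $\M$, while $\Om=0$ and $d\Om\ne0$ on $\I$;
\item $\hat g=\Om^2g$ extends to a smooth Lorentz metric on $\hat\M$;
\item $N=-\hat\nabla\Om$ is null and future-directed on $\I$.
\end{itemize}
Let $I^+(\xi)$ be the chronological future of $\xi$ in $\hat\M$, an open set. Let $\EE$ be the event that $\xi_s$ converges to a point $\xi_\ii\in\I$ as $s\uparrow\zeta$.

\begin{theo}\label{the.scri}
1) For any initial condition, almost surely on $\EE$ we have $\zeta=\ii$ and $\Om(\xi_s)=e^{-\kappa s+o(s)}$.

2) The law of $\xi_\ii$ on $\EE$ is equivalent to the Lebesgue measure on $\I\cap I^+(\xi_0)$.

3) For every bounded invariant variable $F$ there is a bounded Borel function $\psi$ on $\I$ such that, for any initial condition, $F=\psi(\xi_\ii)$ almost surely on $\EE$.
\end{theo}

\pf{Proof} There are six parts.

\step{$(i)$}{Near any point of $\I$, we may assume that $N$ is null everywhere.}
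Extend $\hat g$ and $\Om$ slightly beyond $\I$, and take a spacelike hypersurface $S$ through the point. Consider the equation $\hat g(d\Om',d\Om')=0$, with $\Om'=\Om$ on $S$ and $d\Om'=d\Om$ on $S\cap\I$. This problem is non-characteristic, so it has a smooth local solution. The characteristics issued from $S\cap\I$ are the null geodesics which rule $\I$. Thus $\Om'$ vanishes on $\I$ with nonzero differential, and $\Om'/\Om$ is smooth and positive. We replace $\Om$ by $\Om'$ and $\hat g$ by $\Om'^2g$. Differentiating $\hat g(N,N)=0$ gives
\begin{equation}\label{hess}
\hat\nabla^2\Om\,(N,\cdot)=0 .
\end{equation}

Take coordinates $(\Om,y)$ and a small chart $U=\{0\le\Om<\varepsilon,\ y\in B\}$, where $B$ is a ball of $\R^d$. Near $\overline U$, complete $N$ into a smooth frame $(N,N',m_1,\dots,m_{d-1})$, where $N'$ is null, $\hat g(N,N')=2$, and the $m_i$ are orthonormal and orthogonal to $N,N'$. Countably many such charts cover $\I$.

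\step{$(ii)$}{The generator in $U$.}
The map $p\mapsto\hat p=p/\Om$ is an isometry from the unit hyperboloid of $g$ onto that of $\hat g$. Write
$$\hat p=\tfrac12(\mu N+\nu N')+\textstyle\sum_iq_im_i,\qquad \mu\nu-|q|^2=1,$$
so that $\nu=\hat g(N,\hat p)$. Set
$$x=q/\nu,\qquad\rho=1/\Om,\qquad\lambda=\rho\nu,\qquad \gamma=\tfrac12(\mu+\nu)=\tfrac12(\nu+\nu^{-1}+\nu|x|^2).$$
Then $\gamma=\hat g(\tau,\hat p)\ge1$, for the unit timelike field $\tau=\frac12(N+N')$, and all components of $\hat p$ are $O(\gamma)$. The fiber metric is $\nu^{-2}d\nu^2+\nu^2|dx|^2$, whence
$$\Dv=\lambda^2\p_\lambda^2+d\cdot\lambda\,\p_\lambda+(\rho/\lambda)^2\Delta_x .$$

By the conformal change of connection, a $g$-geodesic satisfies $\dot\xi=\Om\hat p$ and $\hat\nabla_{\dot\xi}\,\hat p=N-\nu\hat p$. The first equation gives $\dot\rho=\lambda$. The force $N-\nu\hat p$ contributes $-\nu^2$ to $\dot\nu$ and $0$ to $\dot x$; the first contribution cancels that of $\dot\rho$ in $\dot\lambda$. So in the coordinates $(y,\eta)=(y,\rho,\lambda,x)$,
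\begin{equation}\label{gen}
\G=\G^{\rm mod}+b\cdot\p_y+\beta,\qquad b=\Om\,dy(\hat p).
\end{equation}
Here $\G^{\rm mod}$ is the generator of (\ref{model}), and $\beta$ is the vertical field $-\Om\,\omega(\hat p)\hat p$, where $\omega$ is the connection form of $\hat g$ in our frame. As $\omega$ is smooth on $\overline U$, the hyperbolic norm of $\beta$ satisfies $|\beta|\le C\Om\gamma^2$. Moreover, by (\ref{hess}) and $|q|^2\le\mu\nu$,
\begin{equation}\label{beta}
\beta\nu=-\Om\,\hat\nabla^2\Om(\hat p,\hat p)=O(\Om\nu\gamma),\qquad \beta\gamma=\Om\,\hat g(\hat\nabla_{\hat p}\tau,\hat p)=O(\Om\gamma^2).
\end{equation}

Let $\AA$ be the event that $\xi$ stays in $U$ and converges to a point of $U\cap\I$.

\step{$(iii)$}{Almost surely on $\AA$: $\ \zeta=\ii$, $\ \rho_s=e^{\kappa s+o(s)}$ and $\gamma_s=e^{o(s)}$.}
As $U$ is small, there is a smooth function $t$ near $\overline U$ with $dt(\hat p)\ge\gamma$. Hence $\int_0^\zeta\Om\gamma\,ds<\ii$ on $\AA$. By (\ref{gen}) and (\ref{beta}),
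$$\G\log\lambda=\kappa+O(\Om\gamma),\qquad\Gamma(\log\lambda)=1 .$$
If $\zeta$ were finite, $\lambda$ and then $\rho$ would stay bounded, which is impossible on $\AA$. So $\zeta=\ii$, and both $\lambda_s$ and $\rho_s$ are $e^{\kappa s+o(s)}$.

Next, $\LL_0\gamma=1-\nu\gamma+O(\Om\gamma^2)$ and $\LL_0\log\rho=\nu$. With (\ref{lin}) this gives
$$\G\log(\rho\gamma)=\kappa+\frac1\gamma+\frac{\s^2}{2\gamma^2}+O(\Om\gamma),\qquad\Gamma(\log\gamma)\le1 .$$
Thus $\rho\gamma=YZ$, where $Y_s=\exp\int_0^s(\frac1\gamma+\frac{\s^2}{2\gamma^2})$ and $Z_s=e^{\kappa s+o(s)}$. Now $\dot Y\le CY/\gamma=C\rho/Z=e^{o(s)}$. So $Y_s=e^{o(s)}$, and $\gamma_s=e^{o(s)}$.

\step{$(iv)$}{Removal of $\beta$.}
Extend the functions $dy(N)$, $dy(N')$, $dy(m_i)$ from $\overline U$ to smooth compactly supported functions of $(\Om,y)\in[0,\ii[\,\times\R^d$. This extends $b$, with $|b|+|\p_yb|\le C\Om\gamma$. Let $\P^0$ be the law under which $\eta$ is the model diffusion and $\dot y=b(y,\eta)$.

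Kill both processes when they leave $U$. Their generators differ by $\beta$, which is a direction of the noise. Apply Girsanov's theorem up to the time at which $\int|\beta|^2$ reaches $n$, and let $n\to\ii$: the restrictions of the two laws to $\{\int|\beta|^2ds<\ii\}$ are equivalent. This integral is almost surely finite on $\AA$, under $\P$ by $(iii)$, and under $\P^0$ by Lemma \ref{lem.model}. Hence $\P$ and $\P^0$ are equivalent on $\AA$, for each starting point over $U\cap\M$.

\step{$(v)$}{Invariant variables under $\P^0$.}
By Lemma \ref{lem.model}, almost every model path $\eta$ satisfies $\int_0^\ii\Om\gamma\,ds<\ii$. For such a path, the equation $\dot y=b(y,\eta_s)$ has an integrable bound and an integrable Lipschitz constant. So $y_s$ converges, and $\Phi_\eta:y_0\mapsto y_\ii$ is a bi-Lipschitz homeomorphism of $\R^d$.

Let $F$ be bounded and invariant for $X$, and $h=\E_\cdot[F]$. For $y\in\R^d$, let $y^*_s$ be the solution whose limit is $y$. Set
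$$\tilde F(y,\eta)=\lim_{s\to\ii}h(y^*_s,\eta_s)$$
if the path eventually stays in $U$ and this limit exists, and $\tilde F(y,\eta)=0$ in all other cases. Shifting $\eta$ shifts $y^*$ and does not change its limit. So for each fixed $y$, $\tilde F(y,\cdot)$ is an invariant variable of the model. By Lemma \ref{lem.model} it is almost surely equal to a constant $\psi(y)$, independent of $\eta_0$ and Borel in $y$.

By Fubini's theorem, for almost every $\eta$ the equality $\tilde F(y,\eta)=\psi(y)$ holds for almost every $y$. Since $\Phi_\eta^{-1}$ preserves null sets, it holds at $y=\Phi_\eta(y_0)$ for almost every $y_0$. With $(iv)$ we obtain
\begin{equation}\label{ae}
F=\lim h(X_s)=\psi(\xi_\ii)\quad\P_z\hbox{-almost surely on }\AA,\hbox{ for $\Lambda$-almost every }z .
\end{equation}
In the same way, for each null set $Z\subset\I$, we have $\P_z(\AA,\ \xi_\ii\in Z)=0$ for $\Lambda$-almost every $z$.

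\step{$(vi)$}{End of the proof.}
On $\EE\cap\{\xi_\ii\in U\}$, the path shifted by some positive rational time belongs to $\AA$. Use the Markov property at these times together with (A), and patch the functions $\psi$ along a Borel partition of $\I$ subordinate to the charts. This gives 1), 3) and the absolute continuity in 2), for every initial condition. Also $\xi_\ii\in I^+(\xi_0)$, since it is the endpoint of a timelike curve.

Finally, let $Z\subset\I\cap I^+(\xi_0)$ have positive measure. Choose a chart $U\subset I^+(\xi_0)$ and a ball $B'$, relatively compact in $B$, such that $Z\cap B'$ has positive measure. Start the model from $(R,R,0)$. By scaling, $\int_0^\ii\Om\gamma\,ds$ has the law of $1/R$ times a fixed finite variable. So for large $R$, with positive probability, all the solutions with limit in $B'$ stay in $U$.

Since $\Phi_\eta^{-1}(Z\cap B')$ has positive measure, Fubini's theorem and $(iv)$ show that the harmonic function $h_Z=\P_\cdot(\EE,\ \xi_\ii\in Z)$ is positive at some $z'$ over $U\cap\M$. By continuity it is positive near $z'$. Some timelike arc has initial velocity $(\xi_0,p_0)$ and final velocity $z'$. By (B), $h_Z(\xi_0,p_0)>0$. $\diamond$

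\section{Example of the Kerr--Newman space}\label{sec.KN}

Let $m>0$ and $a^2+Q^2\le m^2$. Set
$$\Delta=r^2-2mr+a^2+Q^2,\qquad\Si=r^2+a^2\cos^2\theta,$$
and let $r_+\ge m$ be the largest root of $\Delta$. The exterior of the hole is $\M=\R\times\,]r_+,\ii[\,\times\S^2$, with
$$g=\frac\Delta\Si(dt-a\sin^2\!\theta\,d\varphi)^2-\frac\Si\Delta dr^2-\Si\,d\theta^2-\frac{\sin^2\theta}\Si\big((r^2+a^2)d\varphi-a\,dt\big)^2 .$$
The Schwarzschild space is the case $a=Q=0$. Here $d=3$ and $\kappa=\s^2$.

Introduce $u_\pm=t\pm\int\frac{r^2+a^2}\Delta dr$ and $\varphi_\pm=\varphi\pm\int_\ii^r\frac a\Delta dr$. With $\varpi_\pm=du_\pm-a\sin^2\!\theta\,d\varphi_\pm$,
$$g=\frac\Delta\Si\varpi_\pm^2\mp2\varpi_\pm dr-\Si\,d\theta^2-\frac{\sin^2\theta}\Si\big((r^2+a^2)d\varphi_\pm-a\,du_\pm\big)^2 .$$
The upper sign extends $g$ across the future horizon $\{r=r_+\}$. The lower sign, with $\Om=1/r$, provides a future null infinity $\I=\R\times\S^2$, with coordinates $(u_-,\theta,\varphi_-)$.

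Let $\CC$ be the event that $\zeta<\ii$ and $X_s$ converges to a unit vector $X_\zeta$ over the future horizon, with $\dot r_\zeta<0$.

\begin{theo}\label{the.KN}
For any $m>0$ and $a^2+Q^2\le m^2$, and any initial condition, the following hold.

1) Almost surely, either $\CC$ or $\EE$ occurs.

2) Both events have positive probability.

3) Almost surely on $\EE$, we have $r_s=e^{\s^2s+o(s)}$ and $dr/dt\to1$, and the direction and the retarded time $u_-$ converge. Their joint limit $\xi_\ii$ has a law equivalent to the Lebesgue measure on $\I\cap I^+(\xi_0)$.

4) Up to null sets, the invariant $\s$-field is generated by the exit point, which is $X_\zeta$ on $\CC$ and $\xi_\ii$ on $\EE$. The bounded harmonic functions on $T^1\M$ are exactly the functions
$$h(z)=\E_z[f(X_\zeta)\,1_\CC]+\E_z[\psi(\xi_\ii)\,1_\EE],\qquad f,\psi\hbox{ bounded and Borel}.$$
\end{theo}

We first collect some formulas. Let $p^0,\dots,p^3$ be the components of $p$ in the orthonormal frame
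$$e_0=\frac{(r^2+a^2)\p_t+a\p_\varphi}{\sqrt{\Delta\Si}},\quad e_1=\sqrt{\frac\Delta\Si}\,\p_r,\quad e_2=\frac{\p_\theta}{\sqrt\Si},\quad e_3=\frac{a\sin^2\theta\,\p_t+\p_\varphi}{\sqrt\Si\sin\theta}.$$
The function $w=(p^2)^2+(p^3)^2$ is smooth, also on the axis. By Carter [C], $\LL_0$ annihilates
$$E=g(\p_t,p),\qquad L=-g(\p_\varphi,p),\qquad K=\Si w+a^2\cos^2\theta .$$
Set
$$P=(r^2+a^2)E-aL=\sqrt{\Delta\Si}\,p^0,\qquad T=\Si\dot r=\sqrt{\Delta\Si}\,p^1,$$
$$\ell=L-aE\sin^2\theta=\sqrt\Si\sin\theta\,p^3 .$$
Then $|T|<P$, $\ \Si E=P+a\ell$, $\ \ell^2\le\Si w\le K$, and
\begin{equation}\label{rad}
T^2=\RR(r):=P^2-\Delta(r^2+K),\qquad \Si\,\LL_0T=\tfrac12\RR'(r)=2rEP-(r-m)(r^2+K)-r\Delta ,
\end{equation}
where $\RR'$ is the derivative at fixed $E,L,K$. In the coordinates $(u_\pm,r,\theta,\varphi_\pm)$, let $\upsilon_\pm$ denote $|\dot u_\pm|$ plus the speed on the unit sphere. Reading these off the frame, and using $(P\pm T)/\Delta=(r^2+K)/(P\mp T)$, we get
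\begin{equation}\label{speed}
\upsilon_\pm\le C\Big(\frac{r^2+K}{P\mp T}+\frac{\sqrt K}{r^2}\Big).
\end{equation}
From (\ref{lin}), $\Dv w=8w+4$ and $\Gamma(w)=4w(1+w)$. So if $j\ge1$ depends only on $\xi$,
\begin{equation}\label{logw}
\Dv\log(w+j)=4-\frac{4j(j-1)}{(w+j)^2}\ge\frac4j,\qquad\Gamma(\log(w+j))\le4,
\end{equation}
\begin{equation}\label{invw}
\Dv\frac1{w+j}=\frac{4w(1-2j)-4j}{(w+j)^3}<0 .
\end{equation}

The next lemma will be used at the horizon, and again at the singularity.

\begin{lem}\label{lem.germ}
Let $Y$ solve a Stratonovich equation with smooth coefficients on a manifold. Let $\varrho$ be a smooth function, and $S$ the exit time from $\{\varrho>0\}$. Let $G$ be the event that $S$ is smaller than the lifetime. Assume that, almost surely on $G$, $\varrho(Y)<0$ on some interval $]S,S+\varepsilon[$. Let $h$ be a bounded Borel function on $\{\varrho>0\}$ such that $h(Y_s)$ converges almost surely as $s\uparrow S$. Then there is a bounded Borel function $f$ such that, for almost every starting point, this limit equals $f(Y_S)$ almost surely on $G$.
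\end{lem}

\pf{Proof} Start from a law with positive density on $\{\varrho>0\}$, and extend $h$ by $0$. Fix a rational $t>0$, and work on the event that $Y$ is alive at time $t$. By (C), the pair formed by $Y_t$ and the reversed noise has a law which is absolutely continuous with respect to Lebesgue $\otimes$ Wiener measure. Under this product measure, the reversed path $\check Y$ is a diffusion. Let $\check S$ be its hitting time of $\{\varrho\ge0\}$. The strong Markov property and Blumenthal's law give, almost everywhere on $\{\check S<\ii\}$,
$$\limsup_nh(\check Y_{\check S+1/n})=f(\check Y_{\check S}),\qquad f(y):=\check\E_y\big[\limsup_nh(\check Y_{1/n})\big].$$
On the event that $S<t$ and $\varrho(Y)<0$ on $]S,t]$, we have $\check S=t-S$, and this is the required identity. These events cover $G$, and $f$ does not depend on $t$. $\diamond$

\pf{Proof of Theorem \ref{the.KN}} We take the four assertions in turn.

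\step{1)}{The alternative.}
This is the longest part, and we divide it into six steps.

\step{$(i)$}{Almost surely, $\zeta<\ii$ implies $\CC$.}
We have $|\dot r|\le P/\Si\le|E|+C\sqrt K$, and $g(\p_t,\p_t)$ is bounded. So the function $H=r^2+K+E^2$ satisfies $\G H\le CH$, and $e^{-Cs}H(X_s)$ is a positive local supermartingale. If $\zeta<\ii$, then $H$ and $\dot r$ are bounded on $[0,\zeta[$, and $r_s$ converges. The limit is $r_+$, since otherwise $X$ would remain in a compact set. By (\ref{lin}),
$$\G\log P=\frac{2rET}{\Si P}+\s^2+\frac{\s^2\Delta\Si}{2P^2},\qquad\Gamma(\log P)\le1 .$$
Both are bounded on $[0,\zeta[$, so $P$ tends to some $P_\zeta>0$. By (\ref{rad}), $T^2\to P_\zeta^2$. As $r\to r_+$ from above, $T\to-P_\zeta$. Now (\ref{speed}) shows that $\upsilon_+$ is bounded. So $X$ remains in a compact subset of the unit bundle of the extended space, and $\CC$ occurs.

\medskip
Fix now $r_1>r_+$. Let $\DD$ be the part of $T^1\M$ where $r<r_1$, and $\TT$ the event that $\zeta=\ii$ and $X$ stays in $\DD$. We show in $(ii)$--$(iv)$ that $\TT$ is negligible. Set $k=K+r_1^2$, so that $k=\Si(w+j)$ with $1\le j\le C$ on $\DD$. For any function $z$ write $\tilde z=z/\sqrt k$. The estimates below are uniform on $\DD$, up to the horizon.

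\step{$(ii)$}{Almost surely on $\TT$, $\ k_s=e^{2\s^2s+o(s)}$ and $\omega_s:=(\tilde E_s,\tilde L_s)$ has a limit $\omega_\ii\in\R^2$.}
By (\ref{logw}), $\G\log k$ is bounded below by a positive constant, so $k$ grows at least exponentially. Then $\G\log k=2\s^2+O(k^{-2})$ gives the first claim. In particular $\int_0^\ii ds/k<\ii$.

Let $z$ be $E$, $L$ or $T$. Then $z=g(Z,p)$, where $Z$ is $\p_t$, $-\p_\varphi$ or $-\Delta\p_r$. In each case $g(Z,Z)$, $g(Z,e_2)$ and $g(Z,e_3)$ are bounded. By (\ref{lin}),
$$\Gamma(z,k)=2zk+O(|z|+\sqrt k),\qquad\Dv k=8k+O(1),\qquad\Gamma(k)=4k^2+O(k).$$
In $\Dv\tilde z$ the leading terms add up to $(3-4+3-2)\tilde z=0$, and in $\Gamma(\tilde z)$ to $(1-2+1)\tilde z^2=0$. What remains is
\begin{equation}\label{small}
\Dv\tilde z=O\big((1+|\tilde z|)/k\big),\qquad\Gamma(\tilde z)=O\big((1+\tilde z^2)/k\big).
\end{equation}
For $z=E$ or $L$ we also have $\LL_0\tilde z=0$. So $\log(1+\tilde z^2)$ has integrable drift and finite bracket, and is bounded. Then (\ref{small}) shows that $\tilde z$ converges.

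\medskip
For $\omega=(\omega_1,\omega_2)$ consider the polynomial
$$\RR_\omega(r)=\big((r^2+a^2)\omega_1-a\omega_2\big)^2-\Delta(r).$$
Call $\omega$ {\it regular} if $\omega_1\ne0$, $\RR_\omega(r_+)>0$ and all roots of $\RR_\omega$ are simple. The other values of $\omega$ form the zero set $\mathcal Z$ of a polynomial. This polynomial is not zero: $(\omega_1,0)$ is regular unless $\omega_1^2$ is $0$ or one of the finitely many critical values of $\Delta/(r^2+a^2)^2$. So $\mathcal Z$ is Lebesgue negligible.

\step{$(iii)$}{For $\Lambda$-almost every starting point, $\omega_\ii$ is regular almost surely on $\TT$.}
We work modulo translations in $t$. Let the initial law have a bounded density $\phi$ with compact support in $\DD$, and let $S$ be the exit time from $\DD$. Since $\LL_0k=0$, (\ref{invw}) gives $\G^*(1/k)<0$ on $\DD$. So $\phi\le-C\,\G^*(1/k)$. By the duality in (C), and It\^o's formula for the dual process, every Borel set $A\subset\DD$ satisfies
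\begin{equation}\label{occ}
\E\int_0^S1_A(X_s)\,ds=\int_A\E^*_z\Big[\int_0^S\phi(X_s)\,ds\Big]\Lambda(dz)\le C\int_A\frac{d\Lambda}k .
\end{equation}

Parametrize the fibers by $(p^0,p^1)=\sqrt{1+w}\,(\cosh\chi,\sinh\chi)$ and $(p^2,p^3)=\sqrt w\,(\cos\alpha,\sin\alpha)$. Then
$$d\Lambda=\tfrac12\,d\Pi\,dK,\qquad d\Pi:=\sin\theta\,dr\,d\theta\,d\varphi\,d\chi\,d\alpha .$$
As $K\to\ii$, the other variables being fixed,
$$(\tilde P,\tilde\ell)\longrightarrow(\sqrt\Delta\cosh\chi,\ \sin\theta\sin\alpha).$$
The pair $(\tilde P,\tilde\ell)$ is the image of $\omega$ by a linear map of determinant $\Si$. So $\omega$ tends to a function $\omega^0$, whose Jacobian in $(\chi,\alpha)$ is nonzero $\Pi$-almost everywhere. Therefore $\Pi(\omega^0\in\mathcal Z)=0$.

Let $Z$ be a compact subset of $\mathcal Z$, and $Z_\delta$ its closed $\delta$-neighborhood, $\delta\le1$. If $K\ge r_1^2$ and $\omega\in Z_1$, then $\sqrt\Delta\cosh\chi\le C$. This inequality defines a set of finite $\Pi$-measure, because $\log\Delta$ is integrable at $r_+$, whether this root is simple or double. By Fatou's lemma,
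$$\limsup_{K\to\ii}\Pi(\omega\in Z_\delta)\le\Pi(\omega^0\in Z_\delta)=:\epsilon(\delta),\qquad\hbox{and }\ \epsilon(\delta)\to0\ \hbox{ as }\delta\to0 .$$

Apply (\ref{occ}) to $A_n=\{r_1^2\le K\le e^{3\s^2n},\ \omega\in Z_\delta\}$. The right side is at most $Cn(\epsilon(\delta)+o(1))$. On $\TT\cap\{\omega_\ii\in Z\}$, by $(ii)$, the time spent in $A_n$ exceeds $n$ for all large $n$. By Fatou's lemma again, this event has probability at most $C\epsilon(\delta)$, hence $0$. Since $\mathcal Z$ is a countable union of compact sets, the claim follows.

\step{$(iv)$}{The event $\TT$ is negligible for every starting point.}
Consider a path of $\TT$ for which $\omega=\omega_\ii$ is regular. The coefficients of the polynomial $\RR/k$ converge to those of $\RR_\omega$, and $|\tilde T|\le\tilde P$ is bounded. Use the time $\vartheta=\int\sqrt k\,ds/\Si$, which tends to infinity. By (\ref{rad}) and (\ref{small}),
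$$\frac{dr}{d\vartheta}=\tilde T,\qquad\tilde T^2=\RR_\omega(r)+o(1),\qquad \tilde T=\int_0^\vartheta\Big(\tfrac12\RR_\omega'(r)+o(1)\Big)d\vartheta'+\hbox{a convergent term}.$$
By Ascoli's theorem, some time shifts of $r$ converge to a solution of $r''=\frac12\RR_\omega'(r)$, $\ r'^2=\RR_\omega(r)$, which stays in $[r_+,r_1]$ for all positive times.

The roots of $\RR_\omega$ being simple, this solution oscillates between two of them, and $\RR_\omega>0$ in between. But $\RR_\omega$ is also positive at $r_+$ and at $+\ii$. So it has four roots larger than $r_+$. This is impossible, since it is a quartic with no cubic term. (This is the classical absence of stably trapped light rays.)

With $(iii)$, we get $\P_z(\TT)=0$ for $\Lambda$-almost every $z$. By (A) and the Markov property, this holds for every $z$.

\medskip
Let $\EE'$ be the invariant event $\EE\cap\{dr/dt\to1\}$.

\step{$(v)$}{If $r$ is large enough and $\dot r\ge0$ at time $0$, then $\P(\EE')\ge1/10$.}
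We refine the supermartingale argument of [F-LJ1], so as to allow any initial speed. Set $D=r(r+m)$ and $V=T/D$. Since $D'/D=2/r-m/D$, formula (\ref{rad}) gives
$$D\Si\,\LL_0V=\frac{mT^2}D+\Big[2rEP-\frac{2P^2}r\Big]+\Big[\frac{2\Delta}r(r^2+K)-(r-m)(r^2+K)-r\Delta\Big].$$
For large $r$, the second bracket is $K(r+O(1))+O(r^2)$. By $\Si E=P+a\ell$, the first is $O(P^2r^{-3}+P\sqrt K/r)$. Since $P^2=T^2+O(r^4+r^2K)$, its absolute value is at most $rK/4+C(T^2r^{-3}+r+K/r)$. So there are constants $c,C>0$ such that, for large $r$,
\begin{equation}\label{far}
\LL_0V\ge\frac{cV^2-C}{r^2},\qquad\Dv V=3V,\qquad\Gamma(V)=V^2+1+O(1/r).
\end{equation}

Let $Y=V/\sqrt{1+V^2}$. As a function of $V$, it solves $3VY'+(1+V^2)Y''=0$, and $|Y''|\le3(1+V^2)^{-2}$. So (\ref{far}) gives, for large $r$,
$$\G Y\ge-\frac Cr(1+V^2)^{-2},\qquad\Gamma(Y)\ge\tfrac12(1+V^2)^{-2}.$$
Hence $\G e^Y\ge c_1(1+V^2)^{-2}$ on $\{r\ge r_0\}$, for some $c_1>0$ and all large $r_0$. Set $\Psi=e^Y-3r_0/r$. On $\{r\ge r_0,\ V\ge-1\}$ we have
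$$\G(-3r_0/r)=3r_0\dot r/r^2\ge-(6/r_0)\,1_{\{V<0\}}.$$
Fix $r_0$ so large that $\G\Psi\ge0$ on this set.

Let $S$ be the exit time from $\{r>r_0,\ V>-1\}$, and start with $r\ge12r_0$ and $V\ge0$. Then $\Psi\ge3/4$ at time $0$, and $\Psi\le3$ always. If $S<\ii$, then $\Psi\le\max(e^{-1/\sqrt2},e-3)\le1/2$ at time $S$. The submartingale inequality gives $\P(S=\ii)\ge1/10$.

It remains to see that $\EE'$ holds almost surely on $\{S=\ii\}$. There the bounded submartingale $e^Y$ converges, and $\int_0^\ii(1+V^2)^{-2}ds<\ii$. So $V\to+\ii$ and $r\to\ii$. By (\ref{far}), eventually $\G\log V\ge\s^2-O(V^{-2})$, whence $\dot r_s\ge e^{\s^2s+o(s)}$.

Since $|\ell|\le P/\sqrt\Delta$, we have $\dot r\le P/\Si\le2E$ for large $r$. Thus $E\to\ii$, and $\G\log E=\s^2+O(E^{-2})$. It follows that $E_s$, $\dot r_s$ and $r_s$ are all $e^{\s^2s+o(s)}$.

Next, $r^2+K=\Si(w+1)$, so (\ref{logw}) gives
$$\G\log(r^2+K)=2\s^2+\frac{2r\dot r}{r^2+K}.$$
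Write $r^2+K=Y^*Z^*$, where $Y^*_s=\exp\int_0^s2r\dot r/(r^2+K)$ and $Z^*_s=e^{2\s^2s+o(s)}$. Then $\dot Y^*=2r\dot r/Z^*=e^{o(s)}$, and so $r^2+K=e^{2\s^2s+o(s)}$. As $P+T\ge\Si\dot r$, (\ref{speed}) yields $\upsilon_-\le e^{-\s^2s+o(s)}$. Hence $(u_-,\theta,\varphi_-)$ converges, and $\dot t/\dot r\to1$.

\step{$(vi)$}{Conclusion.}
By $(iv)$, almost surely on $\{\zeta=\ii\}$ the radius reaches every large level $n$. It first does so at a time $S_n$ at which $\dot r\ge0$. By $(v)$, $\P(\EE'\,|\,\mathcal F_{S_n})\ge1/10$ on $\{S_n<\ii\}$. By L\'evy's zero-one law, $\EE'$ holds almost surely on $\{\zeta=\ii\}$. With $(i)$, this proves the first assertion.

\step{2)}{Both events have positive probability.}
The null curves on which $(u_+,\theta,\varphi_+)$ is constant cross the horizon. So some timelike arc with the given initial velocity crosses it too, and $\P(\CC)>0$ by (B). The null curves on which $(u_-,\theta,\varphi_-)$ is constant reach $\I$. So the open subset $\I\cap I^+(\xi_0)$ of $\I$ is not empty, and $\P(\EE)>0$ by Theorem \ref{the.scri}.

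\step{3)}{Behavior on $\EE$.}
This follows from $(vi)$ and Theorem \ref{the.scri}.

\step{4)}{Harmonic functions.}
The exit point is invariant, so the functions displayed are harmonic. Conversely, let $h$ be bounded and harmonic, and $F=\lim_{s\uparrow\zeta}h(X_s)$. On $\EE$ we have $F=\psi(\xi_\ii)$ by Theorem \ref{the.scri}.

On $\CC$, apply Lemma \ref{lem.germ} to the equation $(*)$ in the space extended across the horizon, with $\varrho=r-r_+$. Its hypothesis holds because $\dot r_\zeta<0$. The function $f$ which it provides is defined on $T^1$ of the horizon points, because the reversed diffusion projects onto the unit bundle. So $F=f(X_\zeta)$ on $\CC$, for $\Lambda$-almost every starting point. By (A) and the Markov property at small times, this holds for every starting point. $\diamond$

\section{Inside the Schwarzschild hole}\label{sec.sing}

Let $a=Q=0$, and let $\M$ now be the whole region $\{r>0\}$ in the coordinates $(u_+,r,n)$, where $n\in\S^2$. Let $J=r^2\,n\wedge\dot n$ be the angular momentum. The behavior of the paths near $r=0$ was studied in [F-LJ2]. The new point below is that their limit exhausts the invariant information.

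\begin{theo}\label{the.sing}
For any initial condition in $T^1\M$, the following hold.

1) Almost surely, either $\EE$ occurs, or $r_s\to0$ in finite proper time and $(t,n,E,J)$ has a limit $\Xi$. The law of $\Xi$ is absolutely continuous on the six-dimensional manifold $\{J\perp n,\ J\ne0\}$.

2) Up to null sets, the invariant $\s$-field is generated by the exit point, which is $\xi_\ii$ in the first case and $\Xi$ in the second.
\end{theo}

\pf{Proof} By Theorems \ref{the.scri} and \ref{the.KN}, (A) and the Markov property, it suffices to consider $\Lambda$-almost every starting point in $\{r<2m\}$. In this region $\dot r<0$, and
$$\dot r^2=E^2+(2m/r-1)(1+|J|^2/r^2).$$
So $\zeta$ and $\int_0^\zeta ds/r$ are bounded by constants. Let $\mathcal H=E\p_E+J\cdot\p_J$, and let $\Delta_J$ be the Laplacian of the plane $n^\perp$. By (\ref{lin}), in the coordinates $(r,t,n,E,J)$,
$$\G=\dot r\,\p_r+\frac{Er}{r-2m}\,\p_t+\frac{J\wedge n}{r^2}\cdot\p_n+\frac{\s^2}2\Big(\mathcal H^2+2\mathcal H+\Big(\frac{2m}r-1\Big)\p_E^2+r^2\Delta_J\Big).$$
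The function $H=1+E^2+|J|^2$ satisfies $\G H\le C(1+1/r)H$, so it is bounded along the path. Then $(E,J)$ has integrable drift and finite bracket, and converges. Also $r\to0$, since otherwise $X$ would remain in a compact set.

We may assume $J_0\ne0$. As long as $J\ne0$, the process $\log|J_s|-\s^2s$ is a local martingale. It is pathwise bounded above, so it has a finite limit. Thus $J$ never vanishes, and $J_\zeta\ne0$.

Set $\varrho=\sqrt r$, and take $-\varrho$ as time. This multiplies $\G$ by $2\varrho/|\dot r|=\varrho^4A^2$, where
$$A^2=2\big(E^2r^3+(2m-r)(r^2+|J|^2)\big)^{-1/2}.$$
The new generator has noise fields
$$\s\varrho^2A\,\mathcal H,\qquad \s\varrho\sqrt{2m-\varrho^2}\,A\,\p_E,\qquad \s\varrho^4A\,\big(\p_{J_i}-n_i\,n\cdot\p_J\big)\quad(1\le i\le3).$$
These fields and the drift extend smoothly across $\varrho=0$, to $\{\varrho^2<2m,\ J\ne0\}$. In particular $t$ and $n$ converge, and the extended diffusion crosses $\{\varrho=0\}$ at unit speed.

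By (C), its flow from a level $\{\varrho=\varrho_0\}$ to $\{\varrho=0\}$ is a diffeomorphism between open sets. So an absolutely continuous initial law gives an absolutely continuous law to $\Xi$, which proves 1). Lemma \ref{lem.germ} shows that the limit of any bounded harmonic function along the path is a function of $\Xi$, which proves 2). $\diamond$

\begin{rem}
{\rm The limit $\Xi$ labels a null geodesic ending at the singularity, together with the scale of its affine parameter. The unparametrized light ray is the five-dimensional datum $(t,n,E/|J|,J/|J|)$. Since $\Xi$ has a density, the invariant variable $|J_\zeta|$ is not a function of that datum. So light rays alone do not account for all bounded harmonic functions of the Schwarzschild hole.}
\end{rem}

\begin{thebibliography}{F-LJ2}
\bibitem[A]{A} Angst J. {\it Poisson boundary of a relativistic diffusion in curved space-times: an example.} ESAIM Probab. Stat. 19, 502--514, 2015.
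\bibitem[A-T1]{AT1} Angst J., Tardif C. {\it D\'evissage of a Poisson boundary under equivariance and regularity conditions.} arXiv:1311.4428.
\bibitem[A-T2]{AT2} Angst J., Tardif C. {\it On the Poisson boundary of the relativistic Brownian motion.} Ann. Inst. H. Poincar\'e Probab. Statist. 56, 2792--2821, 2020.
\bibitem[B1]{B1} Bailleul I. {\it Poisson boundary of a relativistic diffusion.} Probab. Theory Related Fields 141, 283--329, 2008.
\bibitem[B2]{B2} Bailleul I. {\it A probabilistic view on singularities.} arXiv:1009.4865.
\bibitem[B-R]{BR} Bailleul I., Raugi A. {\it Where does randomness lead in spacetime?} ESAIM Probab. Stat. 14, 16--52, 2010.
\bibitem[C]{C} Carter B. {\it Global structure of the Kerr family of gravitational fields.} Phys. Rev. 174, 1559--1571, 1968.
\bibitem[D]{D} Dudley R.M. {\it Lorentz-invariant Markov processes in relativistic phase space.} Arkiv f\"or Matematik 6, 241--268, 1965.
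\bibitem[F-LJ1]{FL1} Franchi J., Le Jan Y. {\it Relativistic diffusions.} arXiv:math/0403499, 2004.
\bibitem[F-LJ2]{FL2} Franchi J., Le Jan Y. {\it Relativistic diffusions and Schwarzschild geometry.} Comm. Pure Appl. Math. 60, 187--251, 2007.
\bibitem[H]{H} H\"ormander L. {\it Hypoelliptic second order differential equations.} Acta Math. 119, 147--171, 1967.
\bibitem[I-W]{IW} Ikeda N., Watanabe S. {\it Stochastic differential equations and diffusion processes.} North-Holland Kodansha, 1981.
\bibitem[K]{K} Kunita H. {\it Stochastic flows and stochastic differential equations.} Cambridge University Press, 1990.
\bibitem[P]{P} Penrose R. {\it Zero rest-mass fields including gravitation: asymptotic behaviour.} Proc. Roy. Soc. London A 284, 159--203, 1965.
\end{thebibliography}

\end{document}
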